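# The ideals of the slice Burnside functor on all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb K$ be a field of characteristic zero. We determine the lattice of ideals of the slice Burnside functor $\mathbb K\Xi$ on the class of all finite groups. It is the lattice of closed sets of certain group homomorphisms, called reduced arrows, ordered by the quotient relation. The same description holds over any field, for any class of groups of invertible order which is closed under subquotients and direct products. We also show that, on the class of all finite groups, no description by closed subsets of a poset exists in positive characteristic.

## 1. Introduction

A biset functor attaches a module to each finite group, together with maps of induction, restriction, inflation, deflation and transport by isomorphism. A Green biset functor has in addition a compatible product, and so it has a lattice of ideals.

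For the Burnside functor $\mathbb KB$ in characteristic zero, this lattice was found by Bouc ([1], [2, Theorem 5.4.14]). Every finite group $G$ has a largest quotient $\beta(G)$ which is a **B**-group, and the ideals correspond to the sets of **B**-groups which are upward closed for the quotient relation. The shifted Burnside functors are described in a similar way by relative **B**-groups [4].

The slice Burnside functor $\mathbb K\Xi$ was introduced in [3]. Its primitive idempotents are indexed by slices, that is, pairs $(T,S)$ of groups with $S\le T$. Tounkara [8] translated the definition of an ideal into closure conditions on slices, introduced **T**-slices as an analogue of **B**-groups, and proved that the restriction of $\mathbb K\Xi$ to $p$-groups has exactly six ideals. In [9] he showed that every slice has a largest quotient $\tau^\circ(T,S)$ in the smaller class of $\mathbf T^\circ$-slices, but that a largest quotient **T**-slice need not exist.

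Calderón [6] later studied Green biset functors with split semisimple commutative evaluations. He described their ideals through the primitive idempotents killed by all proper restrictions and deflations, which for $\mathbb K\Xi$ are given by the **T**-slices. However, infinitely many **T**-slices can generate the same ideal, and the quotient relation between them does not describe the inclusion of ideals (Example 6.5).

In this paper we remove this difficulty by replacing the inclusion $S\to T$ with an arbitrary group homomorphism, which we call an *arrow*. Every slice has a largest quotient $\rho(T,S)$ which is a *reduced* arrow, and this arrow need not be injective. Our main result, Theorem 5.2, states that the ideals of $\mathbb K\Xi$ correspond bijectively to the upward closed sets of reduced arrows. In particular, two slices generate the same ideal if and only if they have the same invariant $\rho$.

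The theorem holds whenever the orders of the groups considered are invertible in $\mathbb K$. It gives all simple subquotients of $\mathbb K\Xi$ and the dimensions of their evaluations. For $p$-groups it gives the lattice in every characteristic other than $p$. The invertibility hypothesis cannot be dropped: on the class of all finite groups, the lattice is distributive only in characteristic zero. For $p$-groups in characteristic $p$ we show that there are uncountably many ideals, but we do not classify them.

Section 2 collects the results of [3] and [8] that we use. Section 3 proves a base change formula for the deflation constants. Section 4 constructs $\rho$, and Section 5 describes the ideals. Section 6 specializes to solvable and nilpotent groups. Section 7 contains the counterexamples in modular characteristic.

## 2. Definitions and preliminary properties

All groups are finite. We fix a field $\mathbb K$ and a nonempty class $\mathcal D$ of groups closed under isomorphisms, subgroups, quotients and direct products. Except in Section 7, we assume:

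**(H)** The order of every group in $\mathcal D$ is nonzero in $\mathbb K$.

The main case is that of all finite groups, with $\mathbb K$ of characteristic zero. The groups considered below belong to $\mathcal D$, and a number is said to be zero or nonzero according to its image in $\mathbb K$.

**Notation 2.1.** A *slice of $G$* is a pair $(T,S)$ with $S\le T\le G$. We put $N_G(T,S)=N_G(T)\cap N_G(S)$. The slice Burnside ring $\Xi(G)$ is the Grothendieck ring of morphisms of finite $G$-sets defined in [3]. It has a $\mathbb Z$-basis consisting of the classes $\langle T,S\rangle_G$ of the projections $G/S\to G/T$, with $(T,S)$ taken up to conjugation.

The algebras $\mathbb K\Xi(G)$, for $G\in\mathcal D$, form a Green biset functor $\mathbb K\Xi_{\mathcal D}$. We write $\mathbb K\Xi_p$ when $\mathcal D$ is the class of $p$-groups. An *ideal* $F$ is a family of ideals $F(G)\subseteq\mathbb K\Xi(G)$ stable under Ind, Res, Inf, Def and Iso [8, Lemma 2.6 and Proposition 2.16].

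**Notation 2.2.** Let $\mu$ be the Möbius function of the poset of subgroups. For $S\le T\le G$ and $N\trianglelefteq T$, set
$$m_{T,N}=\frac1{|T|}\sum_{\substack{V\le T\\ VN=T}}|V|\,\mu(V,T),\qquad m^\circ_{T,S,N}=\sum_{\substack{S\le V\le T\\ VN=T}}\mu(V,T),$$
$$\xi^G_{T,S}=\frac1{|N_G(T,S)|}\sum_{U\le S\le V\le T}|U|\,\mu(U,S)\mu(V,T)\,\langle V,U\rangle_G .$$

A group $T$ is a **B**-*group* if $m_{T,N}=0$ for all $1\ne N\trianglelefteq T$. A slice $(T,S)$ is a $\mathbf T^\circ$-*slice* if $m^\circ_{T,S,N}=0$ for all such $N$. It is a **T**-*slice* if $m_{S,S\cap N}\,m^\circ_{T,S,N}=0$ for all such $N$.

**Proposition 2.3** ([3, Theorem 5.2], [8, Section 4]). *The elements $\xi^G_{T,S}$, with $(T,S)$ taken up to conjugation, form a basis of orthogonal idempotents of $\mathbb K\Xi(G)$. They are compatible with group isomorphisms. Moreover, let $H\le G$ and $N\trianglelefteq G$, and let bars denote images in $G/N$.*

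1. *$\mathrm{Res}^G_H\,\xi^G_{T,S}$ is the sum of the distinct $\xi^H_{V,U}$ such that $(V,U)$ is $G$-conjugate to $(T,S)$.*
2. *If $T\le H$, then $\mathrm{Ind}_H^G\,\xi^H_{T,S}=|N_G(T,S):N_H(T,S)|\,\xi^G_{T,S}$.*
3. *$\mathrm{Inf}_{\bar G}^G\,\xi^{\bar G}_{\bar T,\bar S}$ is the sum of the distinct $\xi^G_{V,U}$ such that $(\bar V,\bar U)$ is conjugate to $(\bar T,\bar S)$.*
4. *We have*
$$\mathrm{Def}^G_{\bar G}\,\xi^G_{T,S}=\frac{|N_{\bar G}(\bar T,\bar S)|\,|S\cap N|}{|N_G(T,S)|}\;m_{S,S\cap N}\;m^\circ_{T,S,T\cap N}\;\xi^{\bar G}_{\bar T,\bar S}.$$

The scalar in (4) is read off from the coefficient of $\langle\bar T,\bar S\rangle_{\bar G}$ on both sides. The references work in characteristic zero, but all these identities have coefficients in $\mathbb Z[1/|G|]$, so they remain valid under (H). The idempotents remain nonzero, because the coefficient of $\langle T,S\rangle_G$ in $\xi^G_{T,S}$ is $|S|/|N_G(T,S)|$. Hence they still form a basis.

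**Definition 2.4.** A *quotient map* of slices $(T,S)\to(V,U)$ is a surjective homomorphism $g:T\to V$ with $g(S)=U$. A class $\mathcal A$ of slices is *admissible* if the following conditions hold for every such map, with $N=\ker g$.

**(C)** If $(V,U)\in\mathcal A$, then $(T,S)\in\mathcal A$.

**(D)** If $(T,S)\in\mathcal A$ and $m_{S,S\cap N}\,m^\circ_{T,S,N}\ne0$, then $(V,U)\in\mathcal A$.

The next statement is [8, Theorem 7.1], in our setting.

**Proposition 2.5.** *The map $F\mapsto\mathcal A_F=\{(T,S)\mid \xi^T_{T,S}\in F(T)\}$ is an isomorphism from the poset of ideals of $\mathbb K\Xi_{\mathcal D}$ to the poset of admissible classes. The space $F(G)$ is spanned by the $\xi^G_{T,S}$ with $(T,S)\in\mathcal A_F$.*

**Proof.** An ideal of $\mathbb K\Xi(G)$ is spanned by the primitive idempotents it contains. By (1) and (2), we have $\xi^G_{T,S}\in F(G)$ if and only if $\xi^T_{T,S}\in F(T)$. Formulas (3) and (4) give (C) and (D).

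Conversely, an admissible class is closed under isomorphism. So the spans of the corresponding idempotents are stable under Iso, Res and Ind. They are stable under Inf by (C), and under Def by (D). □

## 3. Properties of the deflation constants

We treat $m$ and $m^\circ$ together, by a counting method which goes back to Gaschütz [7].

**Notation 3.1.** Let $g:T\to Q$ be a surjective homomorphism, let $S\le T$, and let $t\in\{0,1\}$. Put
$$\Omega(g,S)=\{V\mid S\le V\le T,\ g(V)=Q\},\qquad c_t(g,S)=\sum_{V\in\Omega(g,S)}\mu(V,T)\,|V\cap\ker g|^t .$$
With $N=\ker g$, we have
$$c_0(g,S)=m^\circ_{T,S,N},\qquad c_1(g,1)=|N|\,m_{T,N}.$$

The set $\Omega(g,S)$ is upward closed among the subgroups of $T$. So Möbius inversion gives
$$\sum_{\substack{W\in\Omega(g,S)\\ W\le V}}c_t(g|_W,S)=|V\cap\ker g|^t\qquad\text{for all }V\in\Omega(g,S).\tag{$*$}$$
By induction on $|V|$, these equations determine the numbers $c_t(g|_W,S)$.

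The following transitivity property is known for $m$ and for $m^\circ$ ([2, Chapter 5], [9, Proposition 2.1]).

**Lemma 3.2.** *If $g:T\to Q$ and $h:Q\to R$ are surjective, then $c_t(hg,S)=c_t(g,S)\,c_t(h,g(S))$.*

**Proof.** For $W\in\Omega(hg,S)$, let $g_W:W\to g(W)$ be induced by $g$, and put
$$d(W)=c_t(g_W,S)\,c_t(h|_{g(W)},g(S)).$$
Fix $V\in\Omega(hg,S)$, and sum $d(W)$ over the $W\le V$, grouped according to $Z=g(W)$.

For fixed $Z$, the first factors add up to $|V\cap\ker g|^t$, by $(*)$ applied to the surjection $V\cap g^{-1}(Z)\to Z$. Summing over $Z\in\Omega(h|_{g(V)},g(S))$ and using $(*)$ again, we obtain
$$|V\cap\ker g|^t\,|g(V)\cap\ker h|^t=|V\cap\ker hg|^t.$$
Thus $d$ solves the equations $(*)$ for $hg$, and $d(T)=c_t(hg,S)$. □

A subgroup $Y\le H\times T$ is *subdirect* if it projects onto both factors. We denote its first projection by $\mathrm{pr}_Y$. The next formula is the main tool of the paper.

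**Proposition 3.3** (base change). *Let $g:T\to Q$ and $h:H\to Q$ be surjective, and let*
$$P=H\times_QT=\{(x,y)\in H\times T\mid h(x)=g(y)\}.$$
*Let $X$ be a subgroup of $P$, with second projection $S\le T$. Then*
$$c_t(g,S)=\sum_{\substack{X\le Y\le P\\ Y\text{ subdirect}}}c_t(\mathrm{pr}_Y,X).$$

**Proof.** For $W\in\Omega(g,S)$, let $d(W)$ be the sum of the $c_t(\mathrm{pr}_Y,X)$ over the subgroups $X\le Y\le P$ whose projections are $H$ and $W$.

Fix $V\in\Omega(g,S)$. The group $H\times_QV$ contains $X$, and it maps onto $H$ with kernel $1\times(V\cap\ker g)$. If $X\le Y\le H\times_QV$ and $Y$ maps onto $H$, then the second projection of $Y$ belongs to $\Omega(g,S)$ and lies in $V$. Hence $(*)$, applied to $H\times_QV\to H$ and $X$, gives
$$\sum_{\substack{W\in\Omega(g,S)\\W\le V}}d(W)=|V\cap\ker g|^t.$$
So $d$ solves the equations $(*)$ for $g$, and $d(T)=c_t(g,S)$. □

**Corollary 3.4.** *Let $g_1:T\to T_1$ and $g_2:T\to T_2$ be surjective, let $S\le T$, and assume that $c_t(g_1,S)\neq0$. Then there is a subgroup $V\in\Omega(g_1,S)\cap\Omega(g_2,S)$ such that the normal subgroup $N=g_2(V\cap\ker g_1)$ of $T_2$ satisfies*
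$$c_t\big(T_2\to T_2/N,\ g_2(S)\big)\ne0 .$$

**Proof.** Put $\theta=(g_1,g_2):T\to T_1\times T_2$ and $X=\theta(S)$. Consider the subdirect subgroups $Y$ with $X\le Y\le\theta(T)$ and $c_t(\mathrm{pr}_Y,X)\ne0$. By Lemma 3.2, $\theta(T)$ is one of them. Choose a minimal one, $Y$.

By Goursat's lemma, $Y$ is a fibre product of $T_1$ and $T_2$ over $T_2/N$, where $N=\{y\mid(1,y)\in Y\}$. Apply Proposition 3.3 with $P=Y$. By minimality, only the term of $Y$ is nonzero. Therefore
$$c_t\big(T_2\to T_2/N,\ g_2(S)\big)=c_t(\mathrm{pr}_Y,X)\ne0,$$
and $V=\theta^{-1}(Y)$ has the required properties. □

## 4. Reduced arrows

**Definition 4.1.** An *arrow* is a homomorphism $\mathbf a=(\varphi:L\to T)$ between groups of $\mathcal D$.

- A *quotient map* from $\mathbf a$ to $\mathbf a'=(\varphi':L'\to T')$ is a pair of surjective homomorphisms $f:L\to L'$ and $g:T\to T'$ with $g\varphi=\varphi'f$. If one exists, we call $\mathbf a'$ a *quotient* of $\mathbf a$ and write $\mathbf a\twoheadrightarrow\mathbf a'$. It is an *isomorphism* if $f$ and $g$ are bijective.
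- The *weight* of $(f,g)$ is $c_1(f,1)\,c_0(g,\varphi(L))$. A *reduction* is a quotient map of nonzero weight.
- The arrow $\mathbf a$ is *reduced* if every reduction starting from $\mathbf a$ is an isomorphism.

By Lemma 3.2, weights multiply under composition. So a composite of reductions is a reduction. Two arrows which are quotients of each other are isomorphic, by comparison of orders.

We identify a slice $(T,S)$ with the inclusion $S\to T$. The two notions of quotient map then agree, and condition (D) says that $\mathcal A$ is stable under reductions between slices.

**Proposition 4.2.** *An arrow $\varphi:L\to T$ is reduced if and only if it satisfies the following conditions.*

**(R1)** *$m^\circ_{T,\varphi(L),N}=0$ for every nontrivial normal subgroup $N$ of $T$.*

**(R2)** *$m_{L,M}=0$ for every nontrivial normal subgroup $M$ of $L$ contained in $\ker\varphi$.*

*It suffices to check them for minimal normal subgroups.*

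**Proof.** The quotient maps $(\mathrm{id}_L,\,T\to T/N)$ and $(L\to L/M,\,\mathrm{id}_T)$ show that the conditions are necessary. Assume that they hold, and let $(f,g)$ be a reduction. Then $\ker g=1$ by (R1). Hence $\ker f\le\ker\varphi$, and $\ker f=1$ by (R2). The last assertion follows from Lemma 3.2. □

**Remark 4.3.** Condition (R1) says that $(T,\varphi(L))$ is a $\mathbf T^\circ$-slice. Condition (R2) says that $(L,\varphi)$ is a relative **B**-group over $T$ in the sense of [4]. In particular, $L\to1$ is reduced if and only if $L$ is a **B**-group. The following theorem is modelled on the constructions of largest quotients in [1], [4] and [9].

**Theorem 4.4.** *Let $\mathbf a$ be an arrow.*

1. *If $\mathbf a\to\mathbf a_1$ is a reduction, then every reduced quotient $\mathbf a_2$ of $\mathbf a$ is a quotient of $\mathbf a_1$.*
2. *There is a reduction from $\mathbf a$ to a reduced arrow $\rho(\mathbf a)$, which is unique up to isomorphism. The arrows $\mathbf a$ and $\rho(\mathbf a)$ have the same reduced quotients.*
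3. *If $\mathbf a\twoheadrightarrow\mathbf b$, then $\rho(\mathbf a)\twoheadrightarrow\rho(\mathbf b)$. If there is a reduction $\mathbf a\to\mathbf b$, then $\rho(\mathbf a)\cong\rho(\mathbf b)$.*

**Proof.** 1. Write $\mathbf a=(\varphi:L\to T)$ and $\mathbf a_i=(\varphi_i:L_i\to T_i)$. Let $(f_i,g_i):\mathbf a\to\mathbf a_i$ be the given maps.

Apply Corollary 3.4 to $g_1,g_2$, with $t=0$ and $S=\varphi(L)$. We have $g_2(S)=\varphi_2(L_2)$, and $\mathbf a_2$ satisfies (R1). So we obtain a subgroup $V\ge\varphi(L)$ which maps onto $T_1$ and $T_2$, with $g_2(V\cap\ker g_1)=1$. Hence there is a surjection $g:T_1\to T_2$ such that $gg_1=g_2$ on $V$. As $\varphi(L)\le V$, we get
$$\varphi_2f_2=g_2\varphi=gg_1\varphi=g\varphi_1f_1.\tag{$**$}$$

Now apply Corollary 3.4 to $f_1,f_2$, with $t=1$ and the trivial subgroup. We obtain $X\le L$ mapping onto $L_1$ and $L_2$, such that $M=f_2(X\cap\ker f_1)$ satisfies $m_{L_2,M}\ne0$. By $(**)$ we have $M\le\ker\varphi_2$, so $M=1$ by (R2). Hence there is a surjection $f:L_1\to L_2$ such that $ff_1=f_2$ on $X$.

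Restricting $(**)$ to $X$ and using $f_1(X)=L_1$ gives $\varphi_2f=g\varphi_1$. So $(f,g)$ is a quotient map $\mathbf a_1\to\mathbf a_2$.

2. Choose a reduction of $\mathbf a$ whose target $L'\to T'$ has $|L'||T'|$ minimal. This target is reduced, because reductions compose. By (1), it has every reduced quotient of $\mathbf a$ as a quotient. In particular, any two reduced targets of reductions of $\mathbf a$ are quotients of each other.

3. The arrow $\rho(\mathbf b)$ is a reduced quotient of $\mathbf a$, hence of $\rho(\mathbf a)$. If $\mathbf a\to\mathbf b$ is a reduction, so is the composite $\mathbf a\to\rho(\mathbf b)$, and uniqueness applies. □

We write $\rho(T,S)$ for the reduced arrow of a slice. It does not depend on the class $\mathcal D$ containing $T$.

Arrows which are not injective do not index idempotents of $\mathbb K\Xi$. The next two propositions allow us to return from arrows to slices.

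**Proposition 4.5.** *Every arrow $\varphi:L\to Q$ is the target of a reduction starting from a slice.*

**Proof.** As in [4], consider the graph $S=\{(x,\varphi(x))\mid x\in L\}$. Let $T$ be minimal among the subgroups of $L\times Q$ which contain $S$ and project onto $Q$. The projections $f:S\to L$ and $g:T\to Q$ form a quotient map. Here $f$ is bijective and $\Omega(g,S)=\{T\}$, so the weight is $1$. □

**Proposition 4.6.** *Let $(T,S)$ and $(V,U)$ be slices. Assume that there are a reduction $(V,U)\to\mathbf a$ and a quotient map $(T,S)\to\mathbf a$ onto the same arrow. Then there is a slice $(Y,X)$ of $T\times V$ such that the first projection is a reduction $(Y,X)\to(T,S)$ and the second is a quotient map $(Y,X)\to(V,U)$.*

**Proof.** Write $\mathbf a=(\varphi:L\to Q)$. Let $(f,g):(V,U)\to\mathbf a$ and $(f',g'):(T,S)\to\mathbf a$ be the given maps. If $s\in S$ and $u\in U$ satisfy $f'(s)=f(u)$, then $g'(s)=\varphi f'(s)=\varphi f(u)=g(u)$. Thus
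$$S\times_LU\le T\times_QV .$$

Since $c_1(f,1)\neq0$, Proposition 3.3 gives a subgroup $X\le S\times_LU$, projecting onto $S$ and $U$, with $c_1(X\to S,1)\ne0$.

The second projection of $X$ is $U$, and $c_0(g,U)\ne0$. So Proposition 3.3 gives a subgroup $Y$ with $X\le Y\le T\times_QV$, projecting onto $T$ and $V$, with $c_0(Y\to T,X)\ne0$. The slice $(Y,X)$ has the required properties. □

## 5. Characterization of the ideals of $\mathbb K\Xi$

**Notation 5.1.** Let $\mathcal R$ be the set of isomorphism classes of reduced arrows. It is a poset for the relation $\mathbf b\ge\mathbf a\iff\mathbf b\twoheadrightarrow\mathbf a$. A subset $\mathcal X\subseteq\mathcal R$ is *closed* if $\mathbf a\in\mathcal X$ and $\mathbf b\ge\mathbf a$ imply $\mathbf b\in\mathcal X$. For such a subset, put
$$F_{\mathcal X}(G)=\bigoplus_{\rho(T,S)\in\mathcal X}\mathbb K\,\xi^G_{T,S},$$
where the slices of $G$ are taken up to conjugation. Let $\mathbb E_{T,S}$ be the ideal generated by $\xi^T_{T,S}$.

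**Theorem 5.2.** *Assume (H); for instance, let $\mathbb K$ have characteristic zero and let $\mathcal D$ be the class of all finite groups. Then $\mathcal X\mapsto F_{\mathcal X}$ is an isomorphism from the lattice of closed subsets of $\mathcal R$ to the lattice of ideals of $\mathbb K\Xi_{\mathcal D}$. Moreover,*
$$\mathbb E_{T,S}\subseteq\mathbb E_{V,U}\iff\rho(T,S)\twoheadrightarrow\rho(V,U)\iff(T,S)\twoheadrightarrow\rho(V,U).$$
*In particular, $\mathbb E_{T,S}=\mathbb E_{V,U}$ if and only if $\rho(T,S)\cong\rho(V,U)$.*

**Proof.** View $\rho$ as a map from slices to $\mathcal R$. It is surjective by Proposition 4.5. If $\mathcal X$ is closed, then $\rho^{-1}(\mathcal X)$ is admissible by Theorem 4.4(3). So $\mathcal X\mapsto\rho^{-1}(\mathcal X)$ is an order embedding of the closed sets into the admissible classes.

Let $\mathcal A$ be admissible. Let $(V,U)\in\mathcal A$, and let $(T,S)$ be a slice with $\rho(T,S)\ge\rho(V,U)$. Proposition 4.6, applied to $\mathbf a=\rho(V,U)$, gives a slice $(Y,X)$. It belongs to $\mathcal A$ by (C), and then $(T,S)\in\mathcal A$ by (D). Therefore $\mathcal A=\rho^{-1}(\mathcal X)$, where $\mathcal X$ is the smallest closed set containing $\rho(\mathcal A)$. Proposition 2.5 now gives the isomorphism.

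Under this isomorphism, $\mathbb E_{V,U}$ corresponds to $\{\mathbf b\mid\mathbf b\ge\rho(V,U)\}$. This proves the first equivalence, and the second is Theorem 4.4(2). □

For $\mathbf a\in\mathcal R$, let $F_{\ge\mathbf a}$ and $F_{>\mathbf a}$ be the ideals attached to $\{\mathbf b\mid\mathbf b\ge\mathbf a\}$ and $\{\mathbf b\mid\mathbf b>\mathbf a\}$. Put $\Sigma_{\mathbf a}=F_{\ge\mathbf a}/F_{>\mathbf a}$.

**Corollary 5.3.** *The $\mathbb K\Xi_{\mathcal D}$-modules $\Sigma_{\mathbf a}$ are simple and pairwise nonisomorphic. Every simple subquotient of the module $\mathbb K\Xi_{\mathcal D}$ is isomorphic to one of them. The dimension of $\Sigma_{\mathbf a}(G)$ is the number of conjugacy classes of slices $(T,S)$ of $G$ with $\rho(T,S)\cong\mathbf a$.*

**Proof.** The submodules of $\mathbb K\Xi_{\mathcal D}$ are its ideals, so simplicity and the dimension formula follow from Theorem 5.2. The idempotent $\xi^T_{T,S}$ acts nontrivially on $\Sigma_{\mathbf a}(T)$ exactly when $\rho(T,S)\cong\mathbf a$. Hence $\Sigma_{\mathbf a}$ determines $\mathbf a$.

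Suppose that $F_{\mathcal X}/F_{\mathcal X'}$ is simple. Then $\mathcal X=\mathcal X'\cup\{\mathbf b\mid\mathbf b\ge\mathbf a\}$ for every $\mathbf a\in\mathcal X\setminus\mathcal X'$. So this difference has a single element $\mathbf a$. It follows that $F_{\mathcal X}=F_{\mathcal X'}+F_{\ge\mathbf a}$ and $F_{\mathcal X'}\cap F_{\ge\mathbf a}=F_{>\mathbf a}$. □

A *minimal group* for a functor is a group of least order at which it is nonzero.

**Corollary 5.4.** *Let $\mathbf a=(L\to Q)$ be a reduced arrow whose homomorphism is trivial. The minimal groups for $\Sigma_{\mathbf a}$ are exactly the groups $G\in\mathcal D$ having a normal subgroup $S\cong L$ with $G/S\cong Q$.*

**Proof.** Suppose that $\Sigma_{\mathbf a}(G)\ne0$. Then there is a reduction $(f,g):(T,S)\to\mathbf a$ from a slice of $G$. As $S\le\ker g$, we have
$$|G|\ge|T|\ge|S||Q|\ge|L||Q|.$$
Equality forces $G=T$ and $S=\ker g\cong L$.

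Conversely, if $G$ and $S$ are as in the statement, the natural quotient map $(G,S)\to\mathbf a$ has weight $1$, so $\Sigma_{\mathbf a}(G)\ne0$. The group $L\times Q$ shows that the bound is attained. □

## 6. The case of solvable and nilpotent groups

**Proposition 6.1.** *An arrow $\varphi:L\to T$ between solvable groups is reduced if and only if the following equalities hold in $\mathbb K$.*

1. *For each minimal normal subgroup $N$ of $T$, the number of complements of $N$ containing $\varphi(L)$ equals $1$.*
2. *For each minimal normal subgroup $M$ of $L$ contained in $\ker\varphi$, the number of complements of $M$ equals $|M|$.*

**Proof.** Let $N$ be an abelian minimal normal subgroup of a group $G$. If $V<G$ and $VN=G$, then $V\cap N$ is normal in $G$, hence trivial. So all such $V$ are complements of $N$. Having equal orders, they are maximal subgroups, and $\mu(V,G)=-1$. Thus $c_t(G\to G/N,S)$ is $|N|^t$ minus the number of complements containing $S$. Now apply Proposition 4.2. □

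**Example 6.2.** Let $\mathbb K$ have characteristic zero. There are homomorphisms $S_3\times C_2\to S_3$ with image of order $2$ and with kernels $C_6$ and $S_3$ respectively. Both are reduced by Proposition 6.1, and they are not isomorphic.

Slices reducing to these arrows therefore generate different ideals. Yet they all have $\beta(S)\cong S_3\times C_2$ and $\tau^\circ(T,S)\cong(S_3,C_2)$. So the invariants of [1] and [9], even taken together, do not determine $\mathbb E_{T,S}$.

Let $\pi$ be the set of primes dividing the order of some group of $\mathcal D$. For $p\in\pi$, put
$$A_p=\{0\}\cup\{a\ge1\mid p^{a-1}=p\text{ in }\mathbb K\},\qquad B_p=\{0\}\cup\{b\ge1\mid p^{b-1}=1\text{ in }\mathbb K\}.$$
We write $G_p$ for the Sylow $p$-subgroup of a nilpotent group $G$, and $\Phi$ for the Frattini subgroup.

**Theorem 6.3.** *Assume that $\mathcal D$ consists of nilpotent groups. The reduced arrows are the trivial homomorphisms*
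$$\prod_{p\in\pi}C_p^{a_p}\longrightarrow\prod_{p\in\pi}C_p^{b_p},$$
*where $a_p\in A_p$, $b_p\in B_p$, and almost all exponents are zero. They are ordered componentwise.*

*For $\rho(T,S)$, the exponent $a_p$ is the largest element of $A_p$ not exceeding the rank of $S_p/\Phi(S_p)$. The exponent $b_p$ is the largest element of $B_p$ not exceeding the rank of $T_p/S_p\Phi(T_p)$.*

**Proof.** Let $\varphi:L\to Q$ be reduced. By Proposition 6.1, every minimal normal subgroup of $Q$ has a complement containing $\varphi(L)$. So $\Phi(Q)=1$, and $Q$ is a product of elementary abelian groups. For the same reason, $\varphi(L)$ contains no subgroup of prime order, so $\varphi$ is trivial.

By (H) and Proposition 6.1(2), every minimal normal subgroup of $L$ then has a complement. So $L$ is also a product of elementary abelian groups.

In such a product, with Sylow $p$-subgroup $C_p^n$, a subgroup of order $p$ has $p^{n-1}$ complements. Proposition 6.1 now gives the list, and the order relation is clear.

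Finally, a trivial arrow $L\to Q$ is a quotient of $(T,S)$ if and only if $S$ maps onto $L$ and some surjection $T\to Q$ kills $S$. Theorem 4.4(2) gives the formula for $\rho$. □

**Corollary 6.4.** *If $\mathbb K$ has characteristic zero, then $\mathbb K\Xi_p$ has six ideals. If $\mathbb K$ has positive characteristic different from $p$, its lattice of ideals is isomorphic to the lattice of monomial ideals of a polynomial ring in two variables. In that case it is countably infinite and satisfies the ascending chain condition.*

**Proof.** In the first case $\mathcal R=\{0,2\}\times\{0,1\}$, which has six closed subsets. In the second case $p$ has finite multiplicative order in $\mathbb K$, so $A_p$ and $B_p$ are infinite and $\mathcal R\cong\mathbb N^2$. The last assertion follows from Dickson's lemma. □

The first case recovers [8, Theorem 8.9]. The ideals $\mathfrak I_1,\mathfrak I_2,\mathfrak I_3$ of that theorem correspond to $(a_p,b_p)=(0,1),(2,0),(2,1)$. The second case is the analogue for slices of the theorem of Bouc and Thévenaz that the Burnside functor on $p$-groups is uniserial in these characteristics [5, Theorem 8.2].

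In characteristic zero, Corollary 5.4 applied to $C_p^2\to C_p$ gives the minimal groups of order $p^3$ found in [8, Section 9]. If $n$ is a product of $r$ distinct primes and $\mathcal D$ contains all abelian groups, the trivial arrow $C_n^2\to C_n$ gives a simple module with at least $2^r$ nonisomorphic minimal groups.

**Example 6.5.** For $n\ge4$, let
$$G_n=\langle a,b\mid a^{p^{n-1}}=b^p=1,\ bab^{-1}=a^{1+p^{n-2}}\rangle,\qquad Z_n=\langle a^{p^{n-2}}\rangle .$$
The centre of $G_n$ is $\Phi(G_n)=\langle a^p\rangle$, of index $p^2$. The derived subgroup $Z_n$ is the only minimal normal subgroup. Hence $G_n$ is nonabelian, while all its proper subquotients are abelian.

Put $E_n=Z_n\times\langle b\rangle\cong C_p^2$. This **B**-group meets every nontrivial normal subgroup of $G_n$ nontrivially, so $(G_n,E_n)$ is a **T**-slice. None of these slices is a quotient of another. In characteristic zero, however, they all reduce to the trivial arrow $C_p^2\to C_p$, so they all generate the same ideal.

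We can also say exactly when the lattice is finite.

**Theorem 6.6.** *Let $\mathbb K$ have characteristic zero. Then $\mathbb K\Xi_{\mathcal D}$ has finitely many ideals if and only if $\mathcal D$ consists of nilpotent groups and $\pi$ is finite. In that case the ideals correspond to the upward closed families of subsets of a set with $2|\pi|$ elements.*

**Proof.** If $\mathcal D$ consists of nilpotent groups, Theorem 6.3 identifies $\mathcal R$ with the poset of finite subsets of $\pi\times\{1,2\}$. This settles that case.

Otherwise some $G\in\mathcal D$ has a maximal subgroup $C$ which is not normal. After passing to a quotient, we may assume that $C$ has trivial core. It suffices to show that the slice $(G^n,C^n)$ is reduced for every $n\ge1$.

Let $C^n\le V\le G^n$. The $i$-th projection of $V$ is $C$ or $G$. If it is $G$, the intersection of $V$ with the $i$-th factor is normal in that factor and contains $C$, so it is the whole factor. Thus $V=V_I$ for some $I\subseteq\{1,\dots,n\}$, where $V_I$ is the product with $G$ in the positions of $I$ and $C$ elsewhere. In particular, $\mu(V_I,G^n)=(-1)^{n-|I|}$.

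Let $1\ne N\trianglelefteq G^n$. Since $C^n$ has trivial core, $C^nN=V_J$ with $J\ne\emptyset$. Then $V_IN=V_{I\cup J}$, and
$$m^\circ_{G^n,C^n,N}=\sum_{I\cup J=\{1,\dots,n\}}(-1)^{n-|I|}=0 .$$
So (R1) holds, and (R2) is vacuous. □

The numbers of ideals in the finite case are Dedekind numbers: $6$, $168$ and $7\,828\,354$ for $|\pi|=1,2,3$.

## 7. The counterexamples in modular characteristic

We now drop (H). The examples will come from the Burnside functor $\mathbb KB_{\mathcal D}$.

Sending a morphism of $G$-sets to its source defines a surjective morphism of Green biset functors $s:\mathbb K\Xi_{\mathcal D}\to\mathbb KB_{\mathcal D}$, with $s(\langle T,S\rangle_G)=[G/S]$. Every subfunctor of $\mathbb KB_{\mathcal D}$ is an ideal, because $[G/H]\cdot x=\mathrm{Ind}_H^G\mathrm{Res}^G_H\,x$. So the lattice of subfunctors of $\mathbb KB_{\mathcal D}$ is isomorphic to the interval of ideals of $\mathbb K\Xi_{\mathcal D}$ containing $\ker s$.

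Call $x\in\mathbb KB(G)$ *isolated* if it is killed by restriction to every proper subgroup and by deflation to every proper quotient. Let $\langle x\rangle$ be the subfunctor generated by $x$.

**Lemma 7.1.** *Let $x\in\mathbb KB(G)$ be isolated. Then $\langle x\rangle(H)=0$ unless $G$ is isomorphic to a subquotient of $H$. The space $\langle x\rangle(G)$ is spanned by the images of $x$ under $\mathrm{Aut}(G)$.*

**Proof.** The space $\langle x\rangle(H)$ is spanned by the images of $x$ under transitive $(H,G)$-bisets. By [2, Lemma 2.3.26], such a biset factors as
$$\mathrm{Ind}_D^H\circ\mathrm{Inf}_{D/C}^D\circ\mathrm{Iso}\circ\mathrm{Def}^B_{B/A}\circ\mathrm{Res}^G_B .$$
It kills $x$ unless $B=G$ and $A=1$, in which case $G\cong D/C$. If also $H=G$, then $D=G$ and $C=1$. □

**Theorem 7.2.** *Let $\mathbb K$ have characteristic $q>0$, and assume that $\mathcal D$ contains all metacyclic groups. For every $n\ge1$, the lattice of ideals of $\mathbb K\Xi_{\mathcal D}$ has an interval isomorphic to the lattice of subspaces of $\mathbb K^n$.*

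**Proof.** By Dirichlet's theorem there is a prime $r\equiv1\pmod{q^n}$. Let $G=A\rtimes P$, where $A$ has order $r$ and $P$ is cyclic of order $q^n$, acting faithfully on $A$. For each of the $n$ proper subgroups $U$ of $P$, put
$$x_U=[G/AU]-[G/U].$$
These elements are linearly independent. They are fixed by $\mathrm{Aut}(G)$, since $U$ and $AU$ are determined up to conjugation by their orders.

We claim that $x_U$ is isolated. Every nontrivial normal subgroup of $G$ contains $A$, so all proper deflations kill $x_U$. Let $P_1$ be the subgroup of index $q$ in $P$. Every proper subgroup of $G$ lies in $M=AP_1$ or in a conjugate of $P$, so there are two restrictions to compute.

- The subgroup $M$ is normal of index $q$ and contains $AU$. Also $G=MP$, and $P$ normalizes $U$ and $AU$. Hence
$$\mathrm{Res}^G_M\,x_U=q[M/AU]-q[M/U]=0.$$
- As a $P$-set, $G/AU$ is isomorphic to $P/U$. Since $P\cap{}^gP=1$ for $g\notin P$, the $P$-set $G/U$ is the disjoint union of $P/U$ and $(r-1)/|U|$ free orbits. This number is divisible by $q$, so $\mathrm{Res}^G_P\,x_U=0$.

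This proves the claim. Put $F=\sum_U\langle x_U\rangle$. By Lemma 7.1, $F(G)=\bigoplus_U\mathbb Kx_U$, and every subspace of $F(G)$ is the value at $G$ of the subfunctor it generates.

Let $J$ be the sum of all subfunctors of $F$ which vanish at $G$. Every nonzero subfunctor of $F/J$ is nonzero at $G$. The image of $\langle x_U\rangle$ in $F/J$ is generated by its one-dimensional value at $G$, so it is simple. Therefore $F/J$ is semisimple. Each of its subfunctors is a sum of simple functors which are nonzero at $G$, and so is generated by its value at $G$.

Thus evaluation at $G$ is an isomorphism from the interval $[J,F]$ to the lattice of subspaces of $F(G)\cong\mathbb K^n$. □

**Corollary 7.3.** *Let $\mathcal D$ be the class of all finite groups, and let $\mathbb K$ be any field. The following conditions are equivalent.*

1. *The field $\mathbb K$ has characteristic zero.*
2. *The lattice of ideals of $\mathbb K\Xi$ is isomorphic to the lattice of closed subsets of a poset.*
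3. *This lattice is distributive.*

**Proof.** Theorem 5.2 shows that (1) implies (2), and (2) implies (3). The lattice of subspaces of $\mathbb K^2$ is not distributive, so (3) implies (1) by Theorem 7.2. □

For $p$-groups, the size of the lattice already distinguishes the three kinds of characteristic.

**Theorem 7.4.** *The number of ideals of $\mathbb K\Xi_p$ is $6$ in characteristic zero, $\aleph_0$ in positive characteristic different from $p$, and at least $2^{\aleph_0}$ in characteristic $p$. In the last case the ascending chain condition fails.*

**Proof.** By Corollary 6.4 we may assume that $\mathbb K$ has characteristic $p$. With the notation of Example 6.5, put $x_n=[G_n/1]-[G_n/Z_n]$.

Every proper deflation kills $x_n$, since every nontrivial normal subgroup contains $Z_n$. If $H<G_n$, then $HZ_n<G_n$ because $Z_n\le\Phi(G_n)$. Hence
$$\mathrm{Res}^{G_n}_H\,x_n=|G_n:H|\,[H/1]-|G_n:HZ_n|\,[H/(H\cap Z_n)]=0 .$$
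So $x_n$ is isolated.

For $m\ne n$, the group $G_n$ is not a subquotient of $G_m$. By Lemma 7.1, $\langle x_n\rangle(G_m)\ne0$ if and only if $m=n$. Consequently $I\mapsto\sum_{n\in I}\langle x_n\rangle$ is an order embedding of the subsets of $\{4,5,\dots\}$ into the subfunctors of the Burnside functor on $p$-groups. Taking inverse images under $s$ completes the proof. □
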